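\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\keywords{Intrinsic Baire classes, Baire order, weak* sequential closure}
\subjclass[2020]{46B03, 46B10, 46B20, 54H05}

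\begin{document}

\title{Banach spaces with arbitrary countable Baire order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every countable ordinal is the Baire order of a separable Banach space. This completes the solution of a problem of Argyros, Godefroy and Rosenthal, which Pelczar-Barwacz, Silber and Wawrzycki had solved for ordinals up to $\omega$. More generally, given a separable space $X$ and a countable ordinal $\gamma\geqslant1$, we find an $\ell_1$-saturated space $Y$ with a boundedly complete basis whose intrinsic Baire classes satisfy $Y^{**}_\beta\cong Y$ for $\beta<\gamma$ and $Y^{**}_{\gamma+\alpha}\cong Y\oplus X^{**}_\alpha$ for $\alpha\leqslant\omega_1$. The main tool is a characterization of the chains of weak* sequential closures that can be realized by Baire classes. We also answer in the negative a question of Kalenda on nonseparable spaces of order $\omega_1$.
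\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a Banach space and let $M$ be a linear subspace of $E^*$. Put $M^{(0)}=M$. For an ordinal $\alpha>0$, let $M^{(\alpha)}$ consist of the weak* limits of sequences in $\bigcup_{\beta<\alpha}M^{(\beta)}$. When $E=X^*$ and $M=X$, these spaces are the (intrinsic) \textbf{Baire classes} $X^{**}_\alpha$ of Argyros, Godefroy and Rosenthal \cite{AGR}. The \textbf{Baire order} $\ord_\bB(X)$ is the first $\alpha$ with $X^{**}_\alpha=X^{**}_{\alpha+1}$. It never exceeds $\omega_1$, and the spaces $\ell_1$, $c_0$ and $\mathcal C([0,1])$ have orders $0$, $1$ and $\omega_1$, respectively.

\begin{problem}[{\cite[Problem 5]{AGR}}]\label{P-order}
Is each of the remaining countable ordinals the Baire order of a separable Banach space?
\end{problem}

Pelczar-Barwacz, Silber and Wawrzycki \cite{PSW} answered this for the ordinals $\alpha\leqslant\omega$. To a space $X$ with a basis they associate an $\ell_1$-saturated space $Y$ with $Y^{**}_{1+\alpha}\cong Y\oplus X^{**}_\alpha$ \cite[Theorem 1.4]{PSW}. Iteration gives the finite orders, and an $\ell_1$-sum gives $\omega$. Since $1+\omega=\omega$, the procedure stops there. They also record the following question of Kalenda.

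\begin{problem}[{\cite[Problem 1.5]{PSW}}]\label{P-Kalenda}
Must a Banach space of Baire order $\omega_1$ contain a separable subspace of Baire order $\omega_1$?
\end{problem}

We show that the answer to Problem \ref{P-order} is positive for all countable ordinals (Theorem \ref{T-order}) and that the answer to Problem \ref{P-Kalenda} is negative (Theorem \ref{T-Kalenda}). Both answers come from the next theorem. It replaces the shift by $1$ in \cite{PSW} with a shift by any countable ordinal, and it does not require a basis in $X$.

\begin{theorem}\label{T-shift}
Let $X\neq\{0\}$ be a separable Banach space and let $1\leqslant\gamma<\omega_1$. There is an $\ell_1$-saturated Banach space $Y$ with a boundedly complete basis such that
\[
Y^{**}_\beta\cong Y\quad(\beta<\gamma),\qquad
Y^{**}_{\gamma+\alpha}\cong Y\oplus X^{**}_\alpha\quad(\alpha\leqslant\omega_1).
\]
In fact, the classes $Y^{**}_\beta$, $\beta<\gamma$, are norm closed, the norm closure $\widetilde Y$ of their union is isomorphic to $Y$, and
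\[
Y^{**}_{\gamma+\alpha}=\widetilde Y\oplus L(X^{**}_\alpha)\qquad(\alpha\leqslant\omega_1)
\]
for a weak*-to-weak* continuous isomorphic embedding $L:X^{**}\to Y^{**}$. Consequently, $\ord_\bB(Y)=\gamma+\ord_\bB(X)$.
\end{theorem}

To pass limit ordinals we work with general pairs $(E,M)$, in which $E$ need not be the dual of $M$. Long chains $(M^{(\alpha)})_\alpha$ are much easier to produce for such pairs, and we determine exactly which of them can be transferred to a bidual.

\begin{definition}\label{D-adm}
Let $M\subset E^*$ be a separable norm closed subspace which separates the points of $E$. Give bounded subsets of $E$ the topology $\sigma(E,M)$, which is separable and metrizable on them. The pair $(E,M)$ is \textbf{admissible} if there is a bounded symmetric norm neighbourhood $C$ of $0$ in $E$ such that
\begin{enumerate}[(a)]
\item $C$ is \textbf{analytic}, that is, a continuous image of $\N^\N$;
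\item $C$ is \textbf{measure convex}, that is, for every Borel probability $\lambda$ on $C$ there is $c\in C$ with $m(c)=\int m\,d\lambda$ for all $m\in M$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T-real}
Let $E$ be a Banach space and let $M\subset E^*$ be a separable norm closed subspace separating the points of $E$. The following are equivalent.
\begin{enumerate}[(i)]
\item The pair $(E,M)$ is admissible.
\item There are an $\ell_1$-saturated space $Y\cong Y\oplus\ell_1$ with a boundedly complete basis and a weak*-to-weak* continuous isomorphic embedding $L:E^*\to Y^{**}$ such that
\[
Y^{**}_{1+\alpha}=Y\oplus L(M^{(\alpha)})\qquad(\alpha\leqslant\omega_1).
\]
\item There are a separable Banach space $Y$ and a weak*-to-weak* continuous isomorphic embedding $L:E^*\to Y^{**}$ with $L(M)\subset Y^{**}_{\omega_1}$.
\end{enumerate}
\end{theorem}

Three further results follow. The analogue of Lindenstrauss' theorem \cite{L} proved in \cite[Theorem 4.3]{PSW} holds for all separable spaces and at all countable levels (Theorem \ref{T-Lind}). The classes $X^{**}_\alpha$, $2\leqslant\alpha<\omega_1$, need not be norm closed (Theorem \ref{T-closed}). Problem \ref{P-order} also has a positive answer if functionals are classified by their Baire class as functions on the dual ball (Theorem \ref{T-ext}).

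The proof of Theorem \ref{T-real} owes its general plan to \cite{PSW}. We take from there the triangular index set, the use of a compact norming set rich in weakly unconditionally Cauchy series, and the idea of extracting weak Cauchy subsequences after applying the Dixmier projection. The weights $1/n$ on successive intervals go back to Azimi and Hagler \cite{AH}. The new ingredient is a compact norming set that encodes an analytic set $C$, in place of a weak* compact ball. For Theorem \ref{T-shift} we apply this to spaces of functions on well-founded trees, viewed as sequential spaces in the manner of Arhangel'ski\u{\i} and Franklin \cite{AF}. Trees were used earlier to build long chains of weak* sequential closures, implicitly by Ostrovskii \cite{O1} and explicitly by Humphreys and Simpson \cite{HS}; see the survey \cite{O2}.

Section \ref{S-gen} collects preliminary facts on Baire functionals and admissible pairs. Theorems \ref{T-real} and \ref{T-shift} are proved in Section \ref{S-proof}, and Section \ref{S-main} contains the applications.

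\subsection*{Basic definitions and notation}
All spaces are real. Our references for standard facts are \cite{AK} and \cite{K}. A space is \textbf{$\ell_1$-saturated} if $\ell_1$ embeds into each of its infinite-dimensional closed subspaces. The symbol $\cong$ denotes isomorphism, and $\oplus$ denotes a topological direct sum of normed spaces. We regard $X$ as a subspace of $X^{**}$ and call the elements of $X^{**}_{\omega_1}$ \textbf{Baire functionals}.

A series $\sum x_n^*$ in $X^*$ is weakly unconditionally Cauchy, or \textbf{WUC}, if the finite sums $\sum_{n\leqslant N}\pm x_n^*$ are uniformly bounded. In that case $a\mapsto w^*\text{-}\sum a_nx_n^*$ is a bounded operator from $\ell_\infty$ to $X^*$.

Subsets of $\N$ are identified with points of the compact space $2^\N$. Intervals of $\N$ may be empty or infinite, so they form a closed subset of $2^\N$.

\section{Baire functionals}\label{S-gen}

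\subsection{General facts}
The two lemmas below are variants of \cite[Lemmas 2.1 and 2.2]{PSW}. Recall that the closed convex hull of a weak* compact set is the set of barycentres of the Radon probabilities on it.

\begin{lemma}\label{L-bary}
Let $X$ be separable, $S\subset X^*$ weak* compact and $z\in X^{**}_{\omega_1}$. Then $z$ is Borel on $S$, and $z(x^*)=\int z\,d\lambda$ whenever $x^*$ is the barycentre of a probability $\lambda$ on $S$. If the weak* closed convex hull of $S$ is $B_{X^*}$, then a bounded sequence in $X$ which converges to $z$ pointwise on $S$ converges to $z$ weak*.
\end{lemma}

\begin{proof}
Weak* convergent sequences are bounded. The first assertion therefore follows by transfinite induction and dominated convergence. One more application of dominated convergence gives the second.
\end{proof}

\begin{lemma}\label{L-Schur}
\begin{enumerate}
\item Let $U:\ell_\infty\to E$ be a bounded operator and let $\varphi_k\to\varphi$ weak* in $E^*$. If $U^*\varphi_k\in\ell_1$ for all $k$, then $U^*\varphi\in\ell_1$ and $\lim_n\sup_k|\varphi_k(Ue_n)|=0$, where $e_n$ are the unit vectors.
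\item If $x^*$ is the weak* sum of a WUC series $\sum x_n^*$ in $X^*$ and $z\in X^{**}_{\omega_1}$, then $z(x^*)=\sum z(x_n^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the sequence $(U^*\varphi_k)$ is weak Cauchy in $\ell_1$, so it converges in norm by Schur's theorem. This gives both conclusions. For (2), put $Ua=w^*\text{-}\sum a_nx_n^*$. Then $U^*(X)\subset\ell_1$, and (1) yields $U^*(X^{**}_{\omega_1})\subset\ell_1$ by transfinite induction.
\end{proof}

\subsection{Admissible pairs}

\begin{lemma}\label{L-adm}
Let $E$ and $M$ be as in Theorem \ref{T-real}. The pair $(E,M)$ is admissible in each of the following cases:
\begin{enumerate}
\item $E=X^*$ and $M=X$ for a separable space $X$;
\item $E$ is separable;
\item condition (iii) of Theorem \ref{T-real} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), $C=B_E$ is compact, convex and metrizable. In case (2), $C=B_E$ is Polish in the norm topology, hence analytic in $\sigma(E,M)$. The two topologies have the same Borel sets by the Lusin--Souslin theorem, so barycentres exist as Bochner integrals.

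In case (3), $L=R^*$ for a bounded surjection $R:Y^*\to E$. Put $C=R(B_{Y^*})$, a bounded symmetric neighbourhood of $0$. Each function $m\circ R=Lm$ is Borel on $(B_{Y^*},w^*)$, so $R:B_{Y^*}\to C$ is Borel and $C$ is analytic. By the Jankov--von Neumann theorem this map has a universally measurable right inverse. Hence every probability $\lambda$ on $C$ is the image of a probability $\lambda'$ on $B_{Y^*}$. If $y^*$ is the barycentre of $\lambda'$, Lemma \ref{L-bary} gives $m(Ry^*)=\int Lm\,d\lambda'=\int m\,d\lambda$ for $m\in M$.
\end{proof}

For an admissible pair we always use the following conventions. The set $C$ is convex, so after renorming $E$ we may assume that $C$ lies between the open and the closed unit ball. We fix a norm dense sequence $(m_i)$ in $B_M$. Then
\begin{equation}\label{E-quot}
M=\Big\{\sum_i a_im_i:(a_i)\in\ell_1\Big\}.
\end{equation}
For $e\in E$ put $|e|=\sup_i|m_i(e)|/i$. This norm induces $\sigma(E,M)$ on $C$ and makes $C$ totally bounded.

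\begin{lemma}\label{L-param}
Let $g:\N^\N\to C$ be a continuous surjection. There are points $c_A\in C$, $A\subset\N$, and a homeomorphism $\pi$ from the space of infinite subsets of $\N$ onto $\N^\N$ such that
\begin{enumerate}
\item $c_A=g(\pi(A))$ for every infinite $A$;
\item $|c_A-c_B|\leqslant2^{-n}$ if $A$ and $B$ both have at least $n\geqslant1$ elements and their $n$ smallest elements agree.
\end{enumerate}
In particular, $\{c_A:A\subset\N\}=C$, and $|c_{A\cap[1,j]}-c_A|\to0$ as $j\to\infty$ for every $A$.
\end{lemma}

\begin{proof}
Let $W\subset\N^\N$ be a cylinder, that is, the set of extensions of a finite sequence, and let $\eps>0$. Consider the proper subcylinders of $W$ whose image under $g$ has $|\cdot|$-diameter at most $\eps$. The maximal ones form an infinite partition of $W$.

Put $W_\varnothing=\N^\N$ and $\max\varnothing=0$. If $W_A$ is defined for a set $A$ with $n$ elements, partition it as above, with $\eps=2^{-n-1}$, into cylinders $W_{A\cup\{k\}}$, $k>\max A$. For finite $A$ choose $c_A\in g(W_A)$. For infinite $A$ let $\pi(A)$ be the unique point of $\bigcap_jW_{A\cap[1,j]}$ and define $c_A$ by (1). Then (2) holds. The bijection $\pi$ maps the family of infinite sets with a given finite initial segment $A$ onto $W_A$. These families, and the sets $W_A$, are bases of the respective topologies, so $\pi$ is a homeomorphism.
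\end{proof}

\section{The proofs of Theorems \ref{T-shift} and \ref{T-real}}\label{S-proof}

In the first two subsections we fix an admissible pair $(E,M)$ together with $C$, $(m_i)$ and $(c_A)$ as above. The functionals on the space $Y$ will be triangular matrices whose rows converge. Taking the limits of the rows will give a quotient map $R:Y^*\to E$, and $L$ will be its adjoint.

\subsection{The space $Y$ and its properties}\label{S-Y}
Let $\Lambda=\{(j,i)\in\N^2:i\leqslant j\}$. We call functions on $\Lambda$ \textbf{matrices}, with column index $j$ and row index $i$, and give them the topology of pointwise convergence. For an interval $I$, the matrix $Iu$ agrees with $u$ on the columns in $I$ and vanishes elsewhere. We write $u<v$ if every nonzero column of $u$ precedes every nonzero column of $v$. This is a closed relation, and it holds if $u=0$ or $v=0$. Put
\[
\rho(u)=\sup_{(j,i)\in\Lambda}\frac{|u(j,i)|}{i}.
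\]
We say that $u$ has \textbf{limit} $e\in E$, and write $Ru=e$, if $\lim_ju(j,i)=m_i(e)$ for every $i$. The limit is unique and depends linearly on $u$. If $u\in[-1,1]^\Lambda$ has a limit, then
\begin{equation}\label{E-tail}
|Ru|<\eps\quad\Longrightarrow\quad\rho([j,\infty)u)\leqslant\eps\ \text{ for all large }j,
\end{equation}
because only the finitely many rows $i<1/\eps$ have to be checked.

For $A\subset\N$ define
\[
u_A(j,i)=m_i(c_{A\cap[1,j]}).
\]
The map $A\mapsto u_A$ is continuous on all of $2^\N$, and $Ru_A=c_A$. Let $K_0$ consist of the matrices $\pm Iu_A$, where $I$ is an interval and $A\subset\N$, and of the elements of $[-1,1]^\Lambda$ with at most one nonzero column. This is a compact set. Let $K$ be its closed convex hull.

\begin{definition}
A \textbf{chain} is a sequence $(u_n)_{n=1}^\infty$ in $K$ such that $\rho(u_n)\leqslant1/n$ for all $n$ and $u_n<u_{n'}$ whenever $n<n'$. A chain is \textbf{thin} if each of its terms is finitely supported. Let $\sS$ be the set of the sums $\sum_nu_n$ of all chains. The space $Y$ is the completion of $c_{00}(\Lambda)$ in the norm
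\[
\|y\|=\sup_{s\in\sS}s(y),\qquad\text{where }s(y)=\sum_{(j,i)\in\Lambda}s(j,i)y(j,i).
\]
\end{definition}

Terms of a chain may be zero. Changing the signs of some terms, or restricting all terms to an interval, gives another chain. Thus $K\subset\sS\subset[-1,1]^\Lambda$, and both $K$ and $\sS$ are symmetric and stable under $u\mapsto Iu$. Moreover, every chain forms a WUC series in $Y^*$.

\begin{lemma}\label{L-S}
\begin{enumerate}
\item The set $\Sigma\subset K^\N$ of chains is compact, and summation is continuous on it. Hence $\sS$ is compact.
\item Every element of the closed convex hull of $\sS$ has a limit in $C$, and $R(K)=C$.
\item Every $s\in\sS$ is either the sum of a thin chain, in which case $Rs=0$, or the sum of a finitely supported matrix and an element of $K$.
\item If $s\in\sS$ and $Rs=0$, then $s$ is the weak* sum of a WUC series of finitely supported matrices.
\end{enumerate}
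\end{lemma}

\begin{proof}
The conditions defining a chain are closed. Since the terms of a chain have disjoint supports,
\begin{equation}\label{E-chain}
\rho\Big(\sum_{n>N}u_n\Big)\leqslant\frac1{N+1}.
\end{equation}
So each coordinate of the sum is a uniform limit of continuous functions on $\Sigma$, which proves (1).

Suppose that all elements of a compact set $D\subset[-1,1]^\Lambda$ have limits in $C$. Then $R:D\to C$ is Borel. If $u$ is the barycentre of a probability $\lambda$ on $D$, dominated convergence gives $\lim_ju(j,i)=\int m_i(Rv)\,d\lambda(v)$ for each $i$. By measure convexity, $u$ has a limit in $C$. Thus the property passes from $D$ to its closed convex hull. The elements of $K_0$ have limits $0$ or $\pm c_A$, so every element of $K$ has a limit, and $R(K)=C$.

The sum of a thin chain has limit $0$ by \eqref{E-chain}. If a chain has an infinitely supported term, then the earlier terms are finitely supported and the later ones vanish. This proves (3). It also shows that the preceding paragraph applies to $D=\sS$, which proves (2).

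By (3), it suffices to prove (4) for $s\in K$. Use \eqref{E-tail} to choose $1=j_1<j_2<\cdots$ with $\rho([j_n,\infty)s)\leqslant1/n$. Then $([j_n,j_{n+1})s)_n$ is a thin chain with sum $s$.
\end{proof}

For $N\geqslant0$ let $\sS_N$ be the set of sums of chains whose first $N$ terms vanish. For $y\in c_{00}(\Lambda)$ put $\|y\|_N=\sup_{s\in\sS_N}s(y)$ and $\|y\|_K=\sup_{u\in K}u(y)=\sup_{u\in K_0}u(y)$. The quantity $\|y\|_N$ is nonincreasing in $N$, and
\begin{equation}\label{E-split}
\|y\|\leqslant N\|y\|_K+\|y\|_N.
\end{equation}
By a \textbf{block sequence} we mean a sequence $(y_k)$ with $y_k=I_ky_k$ for some finite intervals $I_1<I_2<\cdots$.

\begin{lemma}\label{L-glide}
Let $(y_k)$ be a block sequence and let $\eta>0$. Suppose that for every $N$ there are infinitely many $k$ with $\|y_k\|_N>\eta$. Then there are $k_1<k_2<\cdots$ and matrices $s_l=I_{k_l}s_l$ such that $s_l(y_{k_l})>\eta$ and $\sum_l\pm s_l$ is the sum of a thin chain for every choice of signs.
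\end{lemma}

\begin{proof}
Start with $N_1=k_0=0$. Given $N_l$, choose $k_l>k_{l-1}$ and a chain whose first $N_l$ terms vanish and whose sum exceeds $\eta$ at $y_{k_l}$. Restrict this chain to $I_{k_l}$ and call its sum $s_l$. Only finitely many terms are now nonzero, so their indices lie in $(N_l,N_{l+1}]$ for some $N_{l+1}$. Using the $l$-th chain, with either sign, on the indices in $(N_l,N_{l+1}]$ for every $l$ produces a thin chain.
\end{proof}

\begin{proposition}\label{P-basis}
The unit vectors $(e_{j,i})$, in lexicographic order, form a boundedly complete basis of $Y$. Moreover, $Y\cong Y\oplus\ell_1$.
\end{proposition}

\begin{proof}
The maps $y\mapsto Iy$ are contractions, and on the $j$-th column the norm is that of $\ell_1^j$. Hence the unit vectors form a basis. If it is not boundedly complete, there are $\eta>0$ and a block sequence $(y_k)$ with bounded partial sums such that $\|y_k\|>2\eta$ for all $k$.

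Suppose first that $\|y_k\|_K\not\to0$. Then there are $\eps>0$, $k_1<k_2<\cdots$ and $u_n=I_{k_n}u_n\in K$ with $u_n(y_{k_n})>\eps$. The sequence $(u_n/n)$ is a chain. Its sum is unbounded on the partial sums of $\sum y_k$, a contradiction. If instead $\|y_k\|_K\to0$, then Lemma \ref{L-glide} applies by \eqref{E-split}, and $\sum_ls_l\in\sS$ gives the same contradiction.

Finally, the coordinate functionals $(\pm e_{n,n}^*)_n$ form a chain for every choice of signs. So $(e_{n,n})$ spans a complemented copy of $\ell_1$, whence $Y\cong Y\oplus\ell_1$.
\end{proof}

\begin{proposition}\label{P-sat}
The space $Y$ is $\ell_1$-saturated.
\end{proposition}

\begin{proof}
Suppose not. By the usual perturbation argument, there is a normalized block sequence whose closed span does not contain $\ell_1$. Let $Z$ be its linear span.

For every $\eta>0$ there are $N$ and $j$ such that $\|z\|_N\leqslant\eta\|z\|$ for all $z\in Z$ supported in the columns $[j,\infty)$. Indeed, otherwise $Z$ contains a normalized block sequence with $\|z_k\|_k>\eta$, and by Lemma \ref{L-glide} a subsequence is equivalent to the basis of $\ell_1$. Applying this twice, and using \eqref{E-split}, we find $N_0,N,j_0\geqslant1$ such that
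\begin{equation}\label{E-sat}
\|z\|\leqslant2N_0\|z\|_K\quad\text{and}\quad\|z\|_N\leqslant\frac{\|z\|}{8N_0}
\end{equation}
for all $z\in Z$ supported in the columns $[j_0,\infty)$.

Choose $p\geqslant1$ with $2^{-p}\leqslant\eps:=1/(N+p+1)$. Since $C$ is totally bounded, there is a finite family $\mathcal F$ of finite subsets of $\N$ such that $\{c_B:B\in\mathcal F\}$ is an $\eps$-net in $(C,|\cdot|)$. Increase $j_0$ so that all members of $\mathcal F$ lie in $[1,j_0]$. Take a normalized block sequence $(z_k)$ in $Z$, supported in the columns $[j_0,\infty)$, with $u_B(z_k)=0$ for all $k$ and all $B\in\mathcal F$. Let $z=z_1+\dots+z_q$. An interval splits at most two of the blocks, so
\[
|(Iu_B)(z)|\leqslant2\qquad\text{for all intervals $I$ and all }B\in\mathcal F.
\]

Let $A\subset\N$ and let $I\subset[j_0,\infty)$ be an interval. Divide $I$ into successive intervals $J_0,\dots,J_p$ according to the value of $\min\{p,\#(A\cap[1,j])\}$. By Lemma \ref{L-param}, each set $\{c_{A\cap[1,j]}:j\in J_l\}$ has diameter at most $2^{-p}$. It therefore lies within $2\eps$ of $c_{B_l}$ for some $B_l\in\mathcal F$. Hence
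\[
w_l=\tfrac12J_l(u_A-u_{B_l})\in K\quad\text{and}\quad\rho(w_l)\leqslant\eps.
\]
Placing $w_0,\dots,w_p$ at the positions $N+1,\dots,N+p+1$ of a chain shows that $\sum_lw_l\in\sS_N$. Thus $|(Iu_A)(z)|\leqslant2\|z\|_N+2(p+1)$. The one-column elements of $K_0$ are at most $1$ at $z$. By \eqref{E-sat},
\[
\|z\|\leqslant2N_0\big(2\|z\|_N+2(p+1)\big)\leqslant\tfrac12\|z\|+4N_0(p+1).
\]
So the partial sums of $\sum z_k$ are bounded, contrary to Proposition \ref{P-basis}.
\end{proof}

\subsection{Baire functionals of $Y$}
Identify $y^*\in Y^*$ with the matrix $(y^*(e_{j,i}))$. Then $B_{Y^*}$ is the closed convex hull of $\sS$. By Lemma \ref{L-S}(2), $R:Y^*\to E$ is a linear operator with $R(B_{Y^*})=C$. Therefore
\[
L=R^*:E^*\to Y^{**}
\]
is a weak*-to-weak* continuous isometric embedding. If $m=\sum a_im_i$ with $(a_i)\in\ell_1$, then $\sum_{i\leqslant j}a_ie_{j,i}\to Lm$ weak* as $j\to\infty$. By \eqref{E-quot},
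\begin{equation}\label{E-LM}
L(M)\subset Y_1^{**}.
\end{equation}
By bounded completeness, $Pz=\sum z(e^*_{j,i})e_{j,i}$ defines a bounded projection of $Y^{**}$ onto $Y$, the Dixmier projection. Its kernel consists of the functionals that vanish on finitely supported matrices, and so it contains $L(E^*)$.

The next lemma controls all the Baire classes at once. It plays the role of Lemmas 3.11 and 3.14 of \cite{PSW}.

\begin{lemma}\label{L-key}
Let $(y_k)$ be a bounded sequence in $Y$ such that $s(y_k)\to0$ for every $s\in\sS\cap\ker R$. Then a subsequence of $(y_k)$ converges weak* to $Lm$ for some $m\in M$.
\end{lemma}

\begin{proof}
The sequence tends to zero coordinatewise. After passing to a subsequence and subtracting a norm null sequence, we may assume that it is a block sequence. Put $\eps_N=\limsup_k\|y_k\|_N$. Then $\eps_N\to0$, since otherwise Lemma \ref{L-glide} would give $s\in\sS\cap\ker R$ with $s(y_k)\not\to0$.

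If $u\in K$ and $|Ru|<1/(N+1)$, then $[j,\infty)u\in\sS_N$ for large $j$ by \eqref{E-tail}. Consequently,
\begin{equation}\label{E-equi}
u\in K,\ \ |Ru|<\frac1{N+1}\quad\Longrightarrow\quad\limsup_k|u(y_k)|\leqslant\eps_N.
\end{equation}
Choose a countable set $D\subset K$ such that $R(D)$ is dense in $(C,|\cdot|)$, and pass to a subsequence that converges at each point of $D$. Given $u\in K$ and $N$, we can apply \eqref{E-equi} to $(u-v)/2$ for a suitable $v\in D$. It follows that the upper and lower limits of $u(y_k)$ differ by at most $4\eps_N$. Hence $(y_k)$ converges pointwise on $K$.

The limit is linear on $\spn K$, is bounded on $K$ and vanishes on $K\cap\ker R$. As $K$ is absolutely convex and $R(K)=C$, there is $m\in E^*$ with $\lim_ku(y_k)=m(Ru)$ for $u\in K$. By \eqref{E-equi}, the restriction of $m$ to $\bigcap_{i\leqslant N+1}\ker m_i$ has norm at most $\eps_N$. By the Hahn--Banach theorem, $m$ is within $\eps_N$ of $\spn\{m_1,\dots,m_{N+1}\}$. Thus $m\in M$.

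Lemma \ref{L-S}(3) now gives $s(y_k)\to m(Rs)$ for all $s\in\sS$. By \eqref{E-LM} and Lemma \ref{L-bary}, $y_k\to Lm$ weak*.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-real}]
The implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) is Lemma \ref{L-adm}(3). Assume (i), and take $Y$ and $L$ as above. In view of Propositions \ref{P-basis} and \ref{P-sat} and the identity $PL=0$, it remains to show that
\[
Y^{**}_{1+\alpha}=Y+L(M^{(\alpha)}).
\]
The inclusion $\supset$ follows by induction from \eqref{E-LM} and the weak* continuity of $L$.

We prove $\subset$ by induction as well. Let $z\in Y^{**}_{1+\alpha}$. Subtracting $Pz$, we may assume that $z$ vanishes on finitely supported matrices. By Lemmas \ref{L-S}(4) and \ref{L-Schur}(2), $z$ then vanishes on $\sS\cap\ker R$. By the inductive hypothesis,
\[
z=w^*\text{-}\lim_k(y_k+L\varphi_k),\qquad y_k\in Y,
\]
where $\varphi_k=0$ if $\alpha=0$, and $\varphi_k\in\bigcup_{\beta<\alpha}M^{(\beta)}$ otherwise. The sequence $(y_k)$ is bounded because $P$ is. For $s\in\sS\cap\ker R$ we have $(L\varphi_k)(s)=0$, so $s(y_k)\to z(s)=0$. By Lemma \ref{L-key} we may assume that $y_k\to Lm$ weak* for some $m\in M$. Then $\varphi_k\circ R\to z-Lm$ pointwise on $Y^*$. Since $R$ is onto, $(\varphi_k)$ converges weak* to some $\varphi\in M^{(\alpha)}$, and $z=L(m+\varphi)\in L(M^{(\alpha)})$.
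\end{proof}

\subsection{Shifting an admissible pair}\label{S-tree}
Fix an admissible pair $(E,M)$, with $C$ and $(m_i)$ as before, and an ordinal $1\leqslant\delta<\omega_1$. We build a new admissible pair in which $M$ appears only after $\delta$ sequential closures.

Define a set $T$ of nonempty finite sequences of positive integers, and a rank function on it, as follows. The \textbf{roots} $r_i=(i)$, $i\in\N$, have rank $\delta$. A node $t$ of positive rank has the successors $t\cat n$, $n\in\N$. Their ranks are all equal to $\xi$ if $\rk t=\xi+1$, and increase strictly to $\rk t$ if this is a limit ordinal. Nodes of rank $0$ have no successors. Write $T_t$ for the set of nodes extending $t$ (including $t$), $T[\beta]$ for the set of nodes of rank at most $\beta$, and $T^\circ$ for the set of nodes other than the roots. Put
\begin{align*}
F&=\{f\in\ell_\infty(T):f(t)=\lim_nf(t\cat n)\text{ whenever }\rk t>0\},\\
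H&=\{f\in F:f(r_i)=0\text{ for all }i\},\\
\widehat E&=\{(f,e)\in F\oplus_\infty E:f(r_i)=m_i(e)\text{ for all }i\}.
\end{align*}
The space $F$ is a closed subalgebra of $\ell_\infty(T)$ containing all the indicators $\chi_{T_t}$. The operator $Q:\widehat E\to E$, $Q(f,e)=e$, is onto, as one may take $f=\sum_im_i(e)\chi_{T_{r_i}}$. We identify its kernel with $H$. We shall use the following extension property.
\begin{enumerate}
\item[(E)] If $D\subset T^\circ$ is finite, every function $D\to[-1,1]$ extends to an element of $B_H$ supported in $\bigcup_{s\in D}T_s$.
\end{enumerate}
To see this, give each node the value of its longest initial segment in $D$, or $0$ if it has none.

Elements $\mu\in\ell_1(T)$ are viewed as measures, and they act on $F$ and on $\widehat E$ by integrating $f$. By (E), $\ell_1(T^\circ)$ embeds isometrically in $H^*$ and in $\widehat E^*$. Also, $\|\mu+Q^*\varphi\|\geqslant\|\mu\|$ for $\mu\in\ell_1(T^\circ)$ and $\varphi\in E^*$, so the sum of $\ell_1(T^\circ)$ and $Q^*(E^*)$ is a topological direct sum. Set
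\[
\widehat M=\ell_1(T[0])\subset\widehat E^*.
\]

\begin{lemma}\label{L-hat}
The pair $(\widehat E,\widehat M)$ is admissible, as witnessed by
$\widehat C=\{(f,e)\in\widehat E:\|f\|_\infty\leqslant1,\ e\in C\}$.
\end{lemma}

\begin{proof}
The values of $f$ on $T[0]$ determine $f$, and hence $e$. So $\widehat M$ separates points. The set $\widehat C$ is symmetric and lies between the open and the closed unit ball. It is Borel in the analytic space $[-1,1]^T\times C$, so it is analytic in the product topology, and therefore in the weaker topology $\sigma(\widehat E,\widehat M)$.

By induction on the rank, each evaluation $(f,e)\mapsto f(t)$ is $\sigma(\widehat E,\widehat M)$-Borel on $\widehat C$. Evaluating at the roots shows that $Q:\widehat C\to C$ is Borel. Given a probability $\lambda$ on $\widehat C$, put $f_0(t)=\int f(t)\,d\lambda$, and let $e_0\in C$ be the barycentre of the image of $\lambda$ under $Q$. By dominated convergence $(f_0,e_0)\in\widehat C$, and this point is the barycentre of $\lambda$.
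\end{proof}

Call a bounded, disjointly supported sequence $(f_l)$ in $H$ \textbf{summable} if the pointwise sum $\sum a_lf_l$ belongs to $H$ for every $a\in\ell_\infty$. Such a sequence defines an operator $U:\ell_\infty\to H$ with $U^*\mu\in\ell_1$ for all $\mu\in\ell_1(T)$, so Lemma \ref{L-Schur}(1) is available. The definition of $H$ gives the following criterion, in which $t$ is a node of positive rank or the empty sequence.
\begin{enumerate}
\item[(S)] Let $I_1<I_2<\cdots$ be finite intervals and let $(f_l)$ be bounded in $H$. If $f_l$ is supported in $\bigcup_{n\in I_l}T_{t\cat n}$ and $\sup_n|f_l(t\cat n)|\to0$ as $l\to\infty$, then $(f_l)$ is summable.
\end{enumerate}

\begin{lemma}\label{L-add}
Let $\varphi\in H^*$ satisfy $\varphi(\sum f_l)=\sum\varphi(f_l)$ for all summable sequences. Then $\varphi$ is given by an element of $\ell_1(T^\circ)$.
\end{lemma}

\begin{proof}
Let $H_t$ be the space of functions in $H$ supported in $T_t$. We show by induction on $\rk t$ that $\varphi|_{H_t}$ is given by some $\mu_t\in\ell_1(T_t\cap T^\circ)$. This is clear for rank $0$. Let $\rk t>0$. By (E) and disjointness of supports, $\sum_n\|\mu_{t\cat n}\|\leqslant\|\varphi\|$. Put $\nu=\sum_n\mu_{t\cat n}$. If $f\in H_t$ and $f(t)=0$, then $(f\chi_{T_{t\cat n}})_n$ is summable by (S), so $\varphi(f)=\nu(f)$. If $t$ is a root, take $\mu_t=\nu$. Otherwise, add to $\nu$ the mass at $t$ that makes it agree with $\varphi$ at $\chi_{T_t}$.

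The same argument for the empty sequence shows that $\varphi=\sum_i\mu_{r_i}$ on $H$.
\end{proof}

\begin{lemma}\label{L-tree}
Let $1\leqslant\beta\leqslant\delta$, and let $\mu_k\in\ell_1(T)$ be carried by the nodes of rank less than $\beta$. If $(\mu_k)$ converges pointwise on $H$, then a subsequence converges pointwise on $F$ to some $\mu\in\ell_1(T[\beta])$.
\end{lemma}

\begin{proof}
The sequence lies in $\ell_1(T^\circ)$, so it is bounded by the uniform boundedness principle. By Lemmas \ref{L-Schur}(1) and \ref{L-add}, its limit on $H$ is given by some $\nu\in\ell_1(T^\circ)$. We claim that
\begin{equation}\label{E-tight}
\lim_{N\to\infty}\sup_k\sum_{n>N}|\mu_k|(T_{t\cat n})=0\qquad\text{if }t=\varnothing\text{ or }\rk t>\beta.
\end{equation}
For such $t$ and all large $n$ we have $\rk(t\cat n)\geqslant\beta$, so no $\mu_k$ has mass at $t\cat n$. If \eqref{E-tight} fails, we can therefore find $\eps>0$, indices $k_l$, finite intervals $I_1<I_2<\cdots$ and finite sets
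\[
D_l\subset\bigcup_{n\in I_l}\big(T_{t\cat n}\setminus\{t\cat n\}\big)\quad\text{with}\quad|\mu_{k_l}|(D_l)>\eps.
\]
Enlarging $D_l$, we may also assume that the rest of this union has $|\mu_{k_l}|$-measure less than $\eps/2$. Extend the signs of $\mu_{k_l}$ on $D_l$ to $f_l\in B_H$ by (E). Then $\mu_{k_l}(f_l)>\eps/2$, and $f_l$ vanishes at every node $t\cat n$. By (S) the sequence $(f_l)$ is summable, which contradicts Lemma \ref{L-Schur}(1). This proves \eqref{E-tight}.

By \eqref{E-tight} for $t=\varnothing$, the vectors $(\mu_k(T_{r_i}))_i$ form a relatively compact subset of $\ell_1$. Pass to a subsequence along which they converge in norm to some $(a_i)$. Extend $\nu$ to $\mu\in\ell_1(T)$ by choosing the masses at the roots so that $\mu(T_{r_i})=a_i$. Every $f\in F$ differs from $\sum_if(r_i)\chi_{T_{r_i}}$ by an element of $H$, so $\mu_k\to\mu$ pointwise on $F$. Finally, if $\rk t>\beta$, then \eqref{E-tight} gives
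\[
\mu(T_t)=\lim_k\mu_k(T_t)=\lim_k\sum_n\mu_k(T_{t\cat n})=\sum_n\mu(T_{t\cat n}).
\]
Hence $\mu$ has no mass at $t$.
\end{proof}

\begin{proposition}\label{P-tree}
We have
\[
\widehat M^{(\beta)}=\ell_1(T[\beta])\quad(\beta<\delta),\qquad
\widehat M^{(\delta+\alpha)}=\ell_1(T^\circ)\oplus Q^*(M^{(\alpha)})\quad(\alpha\leqslant\omega_1).
\]
\end{proposition}

\begin{proof}
We first show by induction on $\beta\leqslant\delta$ that $\widehat M^{(\beta)}$ consists of the functionals given by elements of $\ell_1(T[\beta])$. The case $\beta=0$ is the definition. For $\beta\geqslant1$, one inclusion follows from Lemma \ref{L-tree}. For the other, let $\mu\in\ell_1(T[\beta])$ and let $(D_k)$ be finite sets increasing to $T[\beta]$. Obtain $\mu_k$ by restricting $\mu$ to $D_k$ and moving the mass at each node $t$ of rank $\beta$ to $t\cat k$. Then $\mu_k\in\bigcup_{\xi<\beta}\widehat M^{(\xi)}$, and $\mu_k\to\mu$ pointwise on $F$ by dominated convergence.

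The unit mass at $r_i$ acts on $\widehat E$ as $Q^*m_i$. By \eqref{E-quot}, the case $\beta=\delta$ is thus the second formula for $\alpha=0$.

Let $\alpha>0$ and assume the second formula for smaller ordinals. The inclusion $\supset$ follows from the weak* continuity of $Q^*$. Conversely, let $\psi$ be the weak* limit of $\mu_k+Q^*\varphi_k$, where $\mu_k\in\ell_1(T^\circ)$ and $\varphi_k\in\bigcup_{\xi<\alpha}M^{(\xi)}$. Then $(\mu_k)$ converges on $H=\ker Q$. By Lemma \ref{L-tree} with $\beta=\delta$, we may assume that $\mu_k\to\mu+Q^*m$ weak*, with $\mu\in\ell_1(T^\circ)$ and $m\in M$. As $Q$ is onto, $(\varphi_k)$ converges weak* to some $\varphi\in M^{(\alpha)}$, and $\psi=\mu+Q^*(m+\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-shift}]
The pair $(E,M)=(X^*,X)$ is admissible. For $\gamma=1$ apply Theorem \ref{T-real} to it. For $\gamma>1$ write $\gamma=1+\delta$ and apply Theorem \ref{T-real} to the pair $(\widehat E,\widehat M)$, obtaining a space $Y$ and an embedding $\widehat L$. Put $L=\widehat LQ^*$. By Proposition \ref{P-tree},
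\begin{align*}
Y^{**}_{1+\beta}&=Y\oplus\widehat L(\ell_1(T[\beta]))&&(\beta<\delta),\\
Y^{**}_{\gamma+\alpha}&=Y\oplus\widehat L(\ell_1(T^\circ))\oplus L(X^{**}_\alpha)&&(\alpha\leqslant\omega_1).
\end{align*}
The spaces in the first line are norm closed, and the closure of their union is $\widetilde Y=Y\oplus\widehat L(\ell_1(T^\circ))$. They and $\widetilde Y$ are isomorphic to $Y\oplus\ell_1\cong Y$.

It remains to compute the order, for any $\gamma\geqslant1$. For $\beta<\gamma$ we have $Y^{**}_\beta\subset\widetilde Y\subsetneq Y^{**}_\gamma$, because $X\ne\{0\}$. Hence $\ord_\bB(Y)\geqslant\gamma$. Moreover, $Y^{**}_{\gamma+\alpha}=Y^{**}_{\gamma+\alpha+1}$ if and only if $X^{**}_\alpha=X^{**}_{\alpha+1}$. Therefore $\ord_\bB(Y)=\gamma+\ord_\bB(X)$.
\end{proof}

\section{Main results}\label{S-main}

We begin with the answers to Problems \ref{P-order} and \ref{P-Kalenda}.

\begin{theorem}\label{T-order}
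For every $\gamma\leqslant\omega_1$ there is an $\ell_1$-saturated Banach space $Y(\gamma)$ with a boundedly complete basis and of Baire order $\gamma$. For $\gamma<\omega_1$ it can be chosen so that all its Baire classes are norm closed and separable.
\end{theorem}

\begin{proof}
Take $Y(0)=\ell_1$. For $1\leqslant\gamma<\omega_1$ use Theorem \ref{T-shift} with $X=\R$. The order $\omega_1$ is obtained, as in \cite[Theorem 4.2]{PSW}, by shifting $\mathcal C([0,1])$ by $1$.
\end{proof}

\begin{theorem}\label{T-Kalenda}
There is a Banach space of density $\aleph_1$ and Baire order $\omega_1$ all of whose separable closed subspaces have countable Baire order.
\end{theorem}

\begin{proof}
Let $X=\big(\bigoplus_{\gamma<\omega_1}Y(\gamma)\big)_{\ell_1}$. The second adjoint of the projection onto $Y(\gamma)$ maps $X^{**}_\alpha$ onto $Y(\gamma)^{**}_\alpha$ for every $\alpha$. Hence $\ord_\bB(X)\geqslant\gamma$ for all $\gamma<\omega_1$.

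A separable closed subspace $Z$ lies in the sum $X_0$ of countably many spaces $Y(\gamma_n)$. By \cite[Proposition 2.3]{PSW}, $(X_0)^{**}_{\omega_1}$ is contained in $\big(\bigoplus_nY(\gamma_n)^{**}_{\omega_1}\big)_{\ell_1}$, which is norm separable. So $Z^{**}_{\omega_1}\subset(X_0)^{**}_{\omega_1}$ is norm separable as well. A countable dense subset of it lies in $Z^{**}_\beta$ for some $\beta<\omega_1$, and then $Z^{**}_{\omega_1}=Z^{**}_{\beta+1}$.
\end{proof}

The next statement was proved in \cite[Theorem 4.3]{PSW} for finite $\beta$ and spaces $X$ with a basis.

\begin{theorem}\label{T-Lind}
For every separable Banach space $X$ and every $\beta<\omega_1$ there are an $\ell_1$-saturated space $Y$ with a boundedly complete basis and an isomorphic embedding $L:X\to Y^{**}$ such that $Y^{**}_\beta$ is norm closed and
\[
Y^{**}_{\beta+1}=Y^{**}_\beta\oplus L(X).
\]
\end{theorem}

\begin{proof}
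If $X=\{0\}$, take $Y=\ell_1$. Otherwise apply Theorem \ref{T-shift} with $\gamma=\beta+1$ and $\alpha=0$, and note that $\widetilde Y=Y^{**}_\beta$.
\end{proof}

Norm closedness of iterated sequential closures in a bidual was studied by McWilliams. He treated the second closure in \cite{M1}, and in \cite{M2} he showed that closedness can fail at every countable level $\alpha\geqslant2$ if one starts from a cone in the space. Theorem \ref{T-real} gives this for the Baire classes themselves.

\begin{theorem}\label{T-closed}
For every $2\leqslant\gamma<\omega_1$ there is a separable Banach space $Y$ such that none of the classes $Y^{**}_\alpha$, $2\leqslant\alpha\leqslant\gamma$, is norm closed.
\end{theorem}

\begin{proof}
The space $\ell_1=c_0^*$ has weak* dense subspaces whose chains of weak* sequential closures have arbitrarily large countable length (McGehee \cite{McG}; see \cite{O1} and \cite[Theorem 2.3]{O2}). Passing to the norm closure does not change the closures of positive order. So there is a norm closed, weak* dense subspace $M\subset\ell_1$ with $M^{(\gamma)}\neq\ell_1$.

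Let $1\leqslant\beta\leqslant\gamma$ and let $D$ be the weak* closure of the unit ball of $\bigcup_{\xi<\beta}M^{(\xi)}$. Bounded sets are weak* metrizable, so $M^{(\beta)}=\bigcup_kkD$. Suppose that $M^{(\beta)}$ is norm closed. By Baire's theorem, its unit ball equals $B_{\ell_1}\cap kD$ for some $k$. By the Krein--\v Smulian theorem, $M^{(\beta)}$ is then weak* closed and hence equal to $\ell_1$, a contradiction. Now apply Theorem \ref{T-real} to $(c_0,M)$, which is admissible by Lemma \ref{L-adm}(2).
\end{proof}

\begin{remark}
It follows that the constants $C(\alpha)$ asked about in \cite[Remark 2.4]{PSW} do not exist for any $2\leqslant\alpha<\omega_1$. Indeed, suppose that every $z$ in the unit ball of $Y^{**}_\alpha$ is the weak* limit of a sequence $(z^n)_n$ from the lower classes, bounded by a constant independent of $z$. Then $\sum_k2^{-k}z_k$ is the weak* limit of $\sum_{k\leqslant n}2^{-k}z_k^n$ for any $z_k$ in this ball, and so $Y^{**}_\alpha$ is norm closed.
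\end{remark}

Finally, let $Y^{**}_{\bB_\alpha}$ be the space of all elements of $Y^{**}$ that are Baire-$\alpha$ functions on $(B_{Y^*},w^*)$. It contains $Y^{**}_\alpha$, and by an example of Talagrand \cite{T} it can be larger. This hierarchy can also stop at any countable level. We use two classical results.
\begin{itemize}
\item A finitely additive real function on the subsets of $\N$ which is Borel on $2^\N$ is countably additive (Christensen \cite{C}).
\item Let $q$ be a continuous surjection between compact metric spaces and let $h$ be a real function. If $h\circ q$ is Baire-$n$, then $h$ is Baire-$n$ (Saint Raymond \cite{SR}).
\end{itemize}

\begin{theorem}\label{T-ext}
For every $2\leqslant\delta<\omega_1$ there is a separable Banach space $Y$ for which $\delta$ is the least ordinal with $Y^{**}_{\bB_\delta}=Y^{**}_{\bB_{\omega_1}}$. For infinite $\delta$ one can have in addition $\ord_\bB(Y)=\delta$.
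\end{theorem}

\begin{proof}
Form $(\widehat E,\widehat M)$ as in Section \ref{S-tree} from $E=M=\R$ and $C=[-1,1]$. Take $h:\N^\N\to[-1,1]$ of Baire class $\delta$ and of no smaller class. We write $h$ as an iterated limit along $T$ (compare Kat\v etov \cite{Ka}). Put $h_{r_i}=m_ih$, and choose recursively functions $h_t:\N^\N\to[-1,1]$ of class at most $\rk t$ with $h_t=\lim_nh_{t\cat n}$ whenever $\rk t>0$. The map $g_0(x)=((h_t(x))_{t\in T},h(x))$ is continuous into $\widehat C$, because $h_t$ is continuous for $t\in T[0]$. Choose a continuous surjection $g:\N^\N\to\widehat C$ with $g(1\cat x)=g_0(x)$. Let $Y$, $R$ and $L$ be constructed from $(\widehat E,\widehat M)$, using this $g$ in Lemma \ref{L-param}. As in Theorem \ref{T-shift}, $\ord_\bB(Y)=1+\delta$.

The map $x\mapsto u_{\pi^{-1}(1\cat x)}$ is continuous into $B_{Y^*}$, and its composition with the Baire functional $QR$ is $h$. So $QR\notin Y^{**}_{\bB_\beta}$ for $\beta<\delta$. The next two steps show that $Y^{**}_{\bB_{\omega_1}}\subset Y+L(\widehat M^{(\delta)})\subset Y^{**}_{\bB_\delta}$, which completes the proof.

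\textbf{Step 1.} Let $\mathcal W\subset Y^*$ be the linear space of weak* sums of WUC series of finitely supported matrices. We claim that $\mathcal W+\spn K$ is norm dense in $Y^*$. By Lemma \ref{L-S}(1), each $y^*\in B_{Y^*}$ equals $\int\sum_nu_n\,d\lambda$ for a probability $\lambda$ on $\Sigma$. Every chain is thin or has only finitely many nonzero terms. Given $\eps>0$, we can thus find integers $k,j_1,j_2,\dots$ and disjoint Borel sets $\Sigma',\Sigma''$ of total measure greater than $1-\eps$ with the following properties. On $\Sigma'$ we have $u_n=0$ for $n>k$, and on $\Sigma''$ we have $u_n=[1,j_n]u_n$ for all $n$. The integral over $\Sigma'$ lies in $kK$, and the integral over $\Sigma''$ is $\sum_n\int_{\Sigma''}u_n\,d\lambda\in\mathcal W$. Their sum is within $\eps$ of $y^*$, which proves the claim.

Let $z\in Y^{**}$ be Borel on $B_{Y^*}$. We may assume that $Pz=0$. By Christensen's theorem $z$ vanishes on $\mathcal W$, and hence on $K\cap\ker R$ by Lemma \ref{L-S}(4). Since $R(K)=\widehat C$, there is $\varphi\in\widehat E^*$ with $z=L\varphi$ on $\spn K$. The operator $R$ vanishes on $\mathcal W$ by \eqref{E-LM} and Lemma \ref{L-Schur}(2), so the claim gives $z=L\varphi$ on $Y^*$.

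For open $O\subset\R$, both $\widehat C\cap\varphi^{-1}(O)$ and its complement in $\widehat C$ are images of Borel subsets of $B_{Y^*}$ under the Borel map $R$. By Lusin's separation theorem, $\varphi$ is Borel on $\widehat C$. For a summable sequence $(f_l)$ in $B_H$, the map $A\mapsto\sum_{l\in A}f_l$ is continuous from $2^\N$ to $\widehat C$. By Christensen's theorem and Lemma \ref{L-add}, $\varphi$ agrees on $H$ with an element of $\ell_1(T^\circ)$. Thus $\varphi\in\ell_1(T^\circ)+Q^*(\R)=\widehat M^{(\delta)}$.

\textbf{Step 2.} Let $\varphi\in\widehat M^{(\delta)}$, so that $L\varphi\in Y^{**}_{1+\delta}$. If $\delta$ is infinite, then $L\varphi$ is Baire-$\delta$, as required. Let $\delta=n\geqslant2$ be finite. We use two permanence properties.
\begin{enumerate}[(a)]
\item A function which is Baire-$n$ on each member of a countable cover by $G_\delta$ sets is Baire-$n$. Indeed, being Baire-$n$ is equivalent to $\boldsymbol\Sigma^0_{n+1}$-measurability, and $n\geqslant2$.
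\item If $L\varphi$ is Baire-$n$ on a weak* compact set $D$, then it is Baire-$n$ on the closed convex hull of $D$. Indeed, $\lambda\mapsto\int L\varphi\,d\lambda$ is Baire-$n$ on the probabilities on $D$. By Lemma \ref{L-bary}, Saint Raymond's theorem applies to the barycentre map.
\end{enumerate}
The function $\varphi$ is Baire-$n$ on $\widehat C$. The map $A\mapsto c_A$ is continuous on the infinite sets, and there are only countably many finite sets. So $A\mapsto\varphi(c_A)$ is Baire-$n$ on $2^\N$ by (a). Now $L\varphi(Iu_A)=\varphi(c_A)$ for infinite $I$. By Saint Raymond's theorem, $L\varphi$ is Baire-$n$ on each of the countably many compact sets $\pm\{Iu_A:A\subset\N\}$ with $I$ infinite. It vanishes on the rest of $K_0$. By (a) and (b), it is Baire-$n$ on $K$.

Consequently $L\varphi$ is Baire-$n$ on each set $\sS\cap kK$, $k\in\N$. The remaining $G_\delta$ subset of $\sS$ consists of sums of thin chains, at which $L\varphi$ vanishes. By (a) and (b) again, $L\varphi$ is Baire-$n$ on $B_{Y^*}$.
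\end{proof}

\end{document}
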